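\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{THE RIEMANN EXTENSIONS OF LEAST DIMENSION FOR SECOND ORDER ODE'S
AND THEIR APPLICATIONS TO THE EINSTEIN EQUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{pr}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}
\begin{document}
\maketitle

\begin{abstract}
We determine the least dimension of a pseudo-Riemannian space all of whose
geodesics project locally onto the paths of a given system
$$
\ddot q^c+\Gamma^c_{ab}(q)\dot q^a\dot q^b=0,\qquad a,b,c=1,\dots,n,
$$
and we solve the same problem for Ricci-flat and for Einstein spaces.
Every such system is obtained from the Ricci-flat metric
$$
ds^2=2dq^adp_a-2p_c\Gamma^c_{ab}dq^adq^b+dw^2+2w^2R_{ab}dq^adq^b,
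$$
where $R_{ab}$ is the Ricci tensor of the system. This lowers the known
dimension $2n+2$ to $2n+1$. For a generic system $2n+1$ is optimal among
Ricci-flat spaces, and the dimension $2n$ of the Riemann extension is optimal
among all spaces. The least dimensions are computed for the first two
Painlev\'e equations and for the Lorenz system.
\end{abstract}

\section{Introduction}

Equations of the form
$$
y''+a_1(x,y)y'^3+3a_2(x,y)y'^2+3a_3(x,y)y'+a_4(x,y)=0 \eqno(1)
$$
describe the phase curves of many three-dimensional flows. For instance, one
of them results from eliminating $Z$ and the time from the Lorenz system
$$
\dot X=\sigma(Y-X),\quad \dot Y=rX-Y-XZ,\quad \dot Z=XY-bZ. \eqno(2)
$$

Write (1) as $y''=f(x,y,y')$ and put $Q=\psi_1+2\psi_2y'+\psi_3y'^2$, where
$\psi_i=\psi_i(x,y)$. The condition
$$
Q_x+y'Q_y+fQ_{y'}=\tfrac23 f_{y'}Q \eqno(3)
$$
is R.~Liouville's linear system for the $\psi_i$. By his theorem [2,3], the
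integral curves of (1) are the geodesics of a two-dimensional metric exactly
when (3) has a solution with $\psi_1\psi_3-\psi_2^2\ne0$. This is an
exceptional property. Dryuma [1, Proposition 2] showed that four dimensions
always suffice: the geodesics of the Riemann extension [4]
$$
g_4=2(za_3-\tau a_4)dx^2+4(za_2-\tau a_3)dxdy+2(za_1-\tau a_2)dy^2
+2dxdz+2dyd\tau \eqno(4)
$$
project onto the integral curves of (1).

Here we find how many dimensions are really needed. We do this for any system
$$
\ddot q^c+\Gamma^c_{ab}(q)\dot q^a\dot q^b=0, \eqno(5)
$$
that is, for any smooth torsion-free connection $\nabla$ on a manifold $M$ of
dimension $n\ge2$. Its unparametrised solutions are called paths. The
connections with the same paths form the {\it class} of (5). They are obtained
by {\it changing $\nabla$ by a one-form} $\Upsilon$:
$$
\Gamma^c_{ab}\mapsto\Gamma^c_{ab}+\Upsilon_a\delta^c_b+\Upsilon_b\delta^c_a.
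\eqno(6)
$$
The case $n=2$ is equation (1).

A {\it lift} of (5) is a pseudo-Riemannian space $(N,g)$ with a submersion
$\pi:N\to M$ which maps every geodesic, wherever it is not tangent to a fibre,
into a path. The lift is {\it affine for} $\nabla$ if geodesics go to
parametrised geodesics of $\nabla$. We write $m=\dim N$, and we denote by
$$
m_*,\qquad m_0,\qquad m_\Lambda
$$
the least $m$ among all lifts, among Ricci-flat lifts, and among lifts with
$\Ric=\Lambda g$ for a constant $\Lambda\neq0$.

The problem is local. The map $\pi$ need not be onto, and conditions on (5)
are understood to hold on some nonempty open subset of $M$. Thus our lower
bounds apply to arbitrarily small pieces of a lift.

Several upper bounds follow from earlier work. The Riemann extension gives
$m_*\le2n$. The Eisenhart lift [5] and its Newton--Cartan form [6] give
$m_*\le n+1$ for Newtonian systems. The modified extensions of
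Calvi\~no-Louzao, Garc\'ia-R\'io, Gilkey and V\'azquez-Lorenzo [7], found in
projectively invariant form by Dunajski and Mettler [8], give $m_\Lambda\le2n$.
The Riemann extension is Ricci-flat only if $\nabla$ has skew Ricci tensor, and
Randall [9] found obstructions to this within a class for $n=2$. The smallest
Ricci-flat lift of a general system known to us is the Riemann extension of the
Thomas cone, due to Hammerl, Sagerschnig, \v Silhan, Taghavi-Chabert and
\v Z\'adn\'ik [10]. It gives $m_0\le2n+2$. Affine lifts with null fibres were
described by Afifi [11] and by Derdzinski and Masood [12]. To our knowledge,
lower bounds valid for all lifts have not been given.

We prove $m_0\le2n+1$ by an explicit global formula (Proposition 5). We then
find $m_*$, $m_0$ and $m_\Lambda$ for every system in terms of tensors on $M$
(Propositions 3 and 6). No assumption is made on the signature, the fibres, the
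symmetries or the parametrisation of geodesics of a lift. For a generic system
the result is
$$
m_*=m_\Lambda=2n,\qquad m_0=2n+1
$$
(Proposition 8). Sections 5 and 6 treat equation (1) and the examples.

\section{The Riemann spaces over a system of ODE's}

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $J_X=R(\,\cdot\,,X)X$. The
symmetric part $\rho^\nabla$ of the Ricci tensor is given by
$\rho^\nabla(X,X)=\operatorname{tr}J_X$.

Let $\nabla$ belong to the class, and let $h$ be a symmetric contravariant
2-tensor on $M$, regarded also as a map $T^*M\to TM$. We call the pair
$(\nabla,h)$ {\it admissible} if
$$
\nabla h=0,\qquad \alpha(J_Xh\beta)=\beta(J_Xh\alpha) \eqno(7)
$$
for all vectors $X$ and covectors $\alpha,\beta$. Its {\it corank} is
$k=\dim\ker h$. A pair with $k=0$ is the inverse of a metric together with its
Levi-Civita connection. The pair $(\nabla,0)$, with $k=n$, is always
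admissible. For $k=1$ the second condition in (7) is the Trautman--K\"unzle
condition of Newton--Cartan theory, see [6].

We shall use the following criterion, cf.\ [12]:

\smallskip
(P) {\it A torsion-free connection projects to the local leaf space of a
parallel distribution if and only if every $J_X$ preserves the distribution.}
\smallskip

\noindent Indeed, take coordinates $(x^i,y^\mu)$ in which the distribution is
spanned by the $\partial_\mu$. Then $\Gamma^i_{\mu a}=0$, and so
$dx^i(J_X\partial_\mu)=\partial_\mu\Gamma^i_{jl}X^jX^l$.

Now let $(N,g)$ be a lift, with Levi-Civita connection $D$ and vertical
distribution $\V=\ker\pi_*$. The tensor $K(X,Y)=\nabla_X(\pi_*Y)-\pi_*D_XY$ is
symmetric, and $K(X,X)$ is the acceleration of a projected geodesic. Hence
$K^a(X,X)X^b=K^b(X,X)X^a$, where $X^a$ are the components of $\pi_*X$. Since
$n\ge2$, the linear form $X^a$ divides $K^a(X,X)$, and the quotient does not
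depend on $a$. So there is a one-form $\phi$ on $N$ such that (cf.\ [13])
$$
\nabla_X(\pi_*Y)-\pi_*D_XY=\phi(X)\pi_*Y+\phi(Y)\pi_*X. \eqno(8)
$$
Conversely, (8) implies that $g$ is a lift. It is affine exactly when $\phi=0$.
The change (6) adds $\pi^*\Upsilon$ to $\phi$.

For a covector $\beta$ on $M$ let $\beta^\sharp$ be the vector dual to
$\pi^*\beta$. These vectors form $\V^\perp$. Put
$$
H(\alpha,\beta)=g(\alpha^\sharp,\beta^\sharp),\qquad v=\pi_*\phi^\sharp,
$$
so that $\pi_*\beta^\sharp=H\beta$. From (8) we obtain
$$
D_X\beta^\sharp=(\nabla_X\beta)^\sharp+\phi(X)\beta^\sharp
+\beta(\pi_*X)\phi^\sharp, \eqno(9)
$$
$$
\nabla_XH=2\phi(X)H+\pi_*X\otimes v+v\otimes\pi_*X. \eqno(10)
$$

\begin{pr}
Let $g$ be an affine lift for $\nabla$. Then, locally, $H$ is a tensor $h$ on
$M$, and $(\nabla,h)$ is admissible. Moreover, $D$ projects to a connection
$\nabla'$ on the leaf space $\pi':N\to M'$ of $\V^\perp$, and
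$$
\Ric^g=\pi^*\rho^\nabla+\pi'^*\rho^{\nabla'}. \eqno(11)
$$
\end{pr}

\pf By (10) with $\phi=0$, the tensor $H$ is constant along the fibres and
parallel. By (8), $\V$ is parallel and $\pi_*J^g_X=J_{\pi_*X}\pi_*$. Therefore
$$
\alpha(J_{\pi_*X}h\beta)=g(J^g_X\beta^\sharp,\alpha^\sharp),
$$
which is symmetric in $\alpha,\beta$ because $J^g_X$ is self-adjoint.

The operator $J^g_X$ preserves $\V$, so it also preserves the parallel
distribution $\V^\perp$. By (P) the connection $\nabla'$ exists, as was noted
in [12]. The trace of $J^g_X$ on $TN/\V$ is $\pi^*\rho^\nabla(X,X)$. The space
$\V$ is dual to $TN/\V^\perp$, so by self-adjointness the trace on $\V$ is
$\pi'^*\rho^{\nabla'}(X,X)$. Their sum is (11). \epf

A general lift is reduced to an affine one by a conformal change.

\begin{pr}
If $\tilde g$ is an affine lift and the gradient of a function $u$ is vertical,
then $e^{-2u}\tilde g$ is a lift. Every lift with $H\not\equiv0$ has this form
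on some open set, with $\tilde g$ affine for some connection of the class.
\end{pr}

\pf The Levi-Civita connections of $g$ and $\tilde g=e^{2u}g$ are related by
$$
\tilde D_XY=D_XY+du(X)Y+du(Y)X-g(X,Y)\operatorname{grad}u.
$$
If the gradient is vertical, $\tilde g$ is therefore affine exactly when $g$
satisfies (8) with $\phi=du$. This proves the first statement. For the second
we must choose $\nabla$ so that $v=0$ and $\phi$ is exact.

Restrict to an open set where $H$ has constant positive rank. For a section
$\alpha$ of $\ker H$ we have $(\nabla_XH)(\alpha,\alpha)=0$, so (10) gives
$\alpha(v)=0$. Thus $v\in\im H$. For vertical $X$, (10) reads
$\nabla_XH=2\phi(X)H$. Hence locally $H=e^{2u}h$, with $h$ a tensor on $M$, and
$$
\nabla_Xh=2\theta(X)h+\pi_*X\otimes v_0+v_0\otimes\pi_*X,\qquad
\theta=\phi-du,\quad v_0=e^{-2u}v.
$$
The form $\theta$ vanishes on $\V$. The right side determines $\theta$ and
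$v_0$: if it vanishes identically, a vector with $\theta(X)=0$ and
$\pi_*X\ne0$ gives $v_0=0$, and then $\theta=0$. The left side comes from $M$,
so $\theta$ and $v_0$ come from $M$ as well.

Write $v_0=-h\Upsilon$ and change $\nabla$ by $\Upsilon$. After this $v=0$ and
$\nabla h=2\theta\otimes h$, with a new one-form $\theta$ on $M$. So
$\E=\im h$ is parallel, and hence integrable. Differentiating
$\phi(\beta^\sharp)=0$ by means of (9), we find
$$
(D_{\alpha^\sharp}\phi)(\beta^\sharp)=-g(\phi^\sharp,\phi^\sharp)H(\alpha,\beta).
$$
This is symmetric, so $d\phi=\pi^*d\theta$ vanishes on
$\V^\perp\times\V^\perp$. Thus $\theta$ is closed along the leaves of $\E$.
Choose a function $u_0$ on $M$ such that $du_0-\theta$ annihilates $\E$, and
change $\nabla$ by this form. Then $v$ remains zero and $\phi=d(u+u_0)$. \epf

\section{The extensions of least dimension}

We now construct a lift from an admissible pair $(\nabla,h)$ of corank $k$.
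The parallel distribution $\E=\im h$ carries the parallel nondegenerate product
$\langle h\alpha,h\beta\rangle=h(\alpha,\beta)$. The second condition in (7)
says that $J_X$ preserves $\E$ (take $\alpha\in\ker h$) and is self-adjoint on
it. By (P), $\nabla$ projects to the $k$-dimensional leaf space $\Sigma$ of
$\E$. We write $\rho^\Sigma$ for the symmetrised Ricci tensor of $\Sigma$.

Take coordinates $q=(x^i,y^\mu)$ with $x^i$ coordinates on $\Sigma$. For a
symmetric covariant tensor $G$ on $M$ which restricts to
$\langle\,,\rangle$ on $\E$, put
$$
g_G=G_{ab}dq^adq^b+2dx^idp_i-2p_i\Gamma^i_{jl}(x)dx^jdx^l. \eqno(12)
$$
Metrics of this shape are the pullback-extensions of [12]. We have to show that
$G$ can be chosen to reproduce the given $\nabla$.

\begin{pr}
For every admissible pair there is, near every point, a tensor $G$ such that
(12) is an affine lift for $\nabla$.

The system (5) has a lift of signature $(m_+,m_-)$ if and only if it has an
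admissible pair in which $h$ has $n_+$ positive, $n_-$ negative and $k$ zero
eigenvalues, with $m_\pm\ge n_\pm+k$. In particular
$$
m_*=n+\min k,
$$
where the minimum is taken over all admissible pairs.
\end{pr}

\pf For any $G$, the Euler--Lagrange equations of (12) for $p_i$ and $y^\mu$
are
$$
\ddot x^i+\Gamma^i_{jl}\dot x^j\dot x^l=0,\qquad
G_{\mu c}\ddot q^c+[ab,\mu]\dot q^a\dot q^b=0,
$$
where $2[ab,\mu]=\partial_aG_{b\mu}+\partial_bG_{a\mu}-\partial_\mu G_{ab}$.
They do not contain $p$, and they determine $\ddot q$. So $g_G$ is an affine
lift for a connection $\nabla+C$, where the symmetric tensor $C$ has values in
$\E$ and
$$
\langle C(\partial_a,\partial_b),\partial_\mu\rangle
=[ab,\mu]-G_{\mu c}\Gamma^c_{ab}. \eqno(13)
$$
The tensor $H$ of $g_G$ is $h$. By Proposition 1, $(\nabla+C,h)$ also
satisfies (7).

Let $e,e',e''\in\E$. Both connections preserve $h$, so $C(X,\cdot)$ is skew on
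$\E$. Then $\langle C(e,e'),e''\rangle$ is symmetric in the first two arguments
and skew in the last two, whence $C(e,e')=0$. The two operators $J_X$ therefore
differ on $e$ by
$$
(\nabla_eC)(X,X)-(\nabla_XC)(X,e)-C(X,C(X,e)).
$$
This difference is self-adjoint in $e$. So is its last term, while its middle
term is skew. Hence
$$
\langle(\nabla_eC)(X,X),e'\rangle-\langle(\nabla_{e'}C)(X,X),e\rangle
=2\langle(\nabla_XC)(X,e),e'\rangle. \eqno(14)
$$

Put $\omega_i(e,e')=\langle C(\partial_i,e),e'\rangle$. Substitute
$X=\partial_i+e''$ in (14) and take the terms linear in $e''$. Since
$\nabla_e\partial_i\in\E$ and $C$ vanishes on $\E\times\E$, they give
$$
(\nabla_e\omega_i)(e',e'')+(\nabla_{e'}\omega_i)(e'',e)
+(\nabla_{e''}\omega_i)(e,e')=0.
$$
So the two-forms $\omega_i$ are closed along the leaves. By (13), adding
$\chi_{i\mu}$ to $G_{i\mu}=G_{\mu i}$ adds
$\frac12(\partial_\nu\chi_{i\mu}-\partial_\mu\chi_{i\nu})$ to
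$\omega_i(\partial_\nu,\partial_\mu)$. The Poincar\'e lemma with parameters
allows us to make $\omega_i=0$.

Now $C(\cdot,e)=0$, and (14) says that the one-forms
$\langle C(\partial_i,\partial_j),\partial_\mu\rangle dy^\mu$ are closed along
the leaves. Adding $\chi_{ij}$ to $G_{ij}$ adds
$-\frac12\partial_\mu\chi_{ij}\,dy^\mu$ to them and leaves $\omega_i$
unchanged. Thus we can make $C=0$.

The resulting lift has signature $(n_++k,n_-+k)$. Larger signatures are
obtained by adding flat factors.

Conversely, let $g$ be a lift of signature $(m_+,m_-)$. On some open set $H$ is
a positive multiple of the tensor $h$ of an admissible pair. This is trivial if
$H\equiv0$, and otherwise it follows from Propositions 1 and 2. So $\V^\perp$
contains a positive semidefinite subspace of dimension $n_++k$. It meets a
negative definite subspace only in zero, whence $m_+\ge n_++k$. In the same way
$m_-\ge n_-+k$. \epf

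If no admissible pair has $h\ne0$, then every lift has $H=0$. The lifts of
least dimension are then the following.

\begin{pr}
The lifts with $m=2n$ and $H=0$ are locally the metrics
$$
g=2dq^adp_a+\bigl(\lambda(q)p_ap_b-2p_c\Gamma^c_{ab}+\Phi_{ab}(q)\bigr)dq^adq^b,
\eqno(15)
$$
where $\Gamma$ belongs to the class and $\lambda,\Phi$ are arbitrary. If
$\Ric^g=\Lambda g$, then $\Lambda=(n+1)\lambda/2$. The metric is Ricci-flat if
and only if $\lambda=0$ and $\rho^\nabla=0$.
\end{pr}

\pf Here $\V=\V^\perp$. By (10), $v=0$, so $\phi=\phi_adq^a$. By (9) the
vertical fields $(dq^a)^\sharp$ commute. Choose fibre coordinates in which they
are $\partial^a=\partial/\partial p_a$. Then
$g=2dq^adp_a+B_{ab}(q,p)dq^adq^b$, and the geodesics satisfy
$\ddot q^c=\frac12\partial^cB_{ab}\dot q^a\dot q^b$. So (8) becomes
$$
\tfrac12\partial^cB_{ab}=-\Gamma^c_{ab}+\phi_a\delta^c_b+\phi_b\delta^c_a.
$$
Apply $\partial^d$, use the symmetry in $c,d$, and contract $b$ with $c$. This
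gives $n\partial^d\phi_a=\delta^d_a\partial^b\phi_b$, that is,
$\partial^d\phi_a=\frac12\lambda\delta^d_a$. One more differentiation shows
that $\lambda$ does not depend on $p$, since $n\ge2$. After a change (6) we
have $\phi_a=\frac12\lambda p_a$, and integration gives (15). The converse
follows from the same formula.

Further, $D_{\partial^d}\partial^a=0$ and
$D_{\partial_b}\partial^a=\frac12(\partial^aB_{bc})\partial^c$. Hence
$$
\Ric^g(\partial_b,\partial^a)=\tfrac12\partial^c\partial^aB_{bc}
=\tfrac12(n+1)\lambda\delta^a_b .
$$
If $\lambda=0$, the lift is affine with $M'=M$, and (11) gives
$\Ric^g=2\rho^\nabla$. \epf

\begin{rem}
{\rm The affine case of Proposition 4 is Afifi's theorem [11]. For constant
$\lambda\ne0$, Theorem 2.1 of [7] states that (15) is Einstein if and only if
$\Phi=4\rho^\nabla/((n-1)\lambda)$. This gives $m_\Lambda\le2n$.}
\end{rem}

\section{The applications to the Einstein equations}

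Let $g_G$ be the lift given by Proposition 3. For it $M'=\Sigma$, so by (11)
its Ricci tensor is
$$
S=\rho^\nabla+\rho^\Sigma.
$$
We call an admissible pair {\it basic} if $\rho^\nabla$ is the pullback of a
tensor on $\Sigma$. Then $S=S_{ij}(x)dx^idx^j$. The pair $(\nabla,0)$ is always
basic, while for $k=0$ the condition means $\rho^\nabla=0$.

For a basic pair we add one coordinate $w$ and put
$$
g_c=g_G+dw^2+cw^2S,\qquad c={\rm const}. \eqno(16)
$$
The Euler--Lagrange equations for $p_i$ and $y^\mu$ do not change, so $g_c$ is
again an affine lift for $\nabla$. Now $M'=\Sigma\times\mathbb R$. Its
geodesics are those of $\Sigma$ together with the solutions of
$$
\ddot w=cwS_{ij}\dot x^i\dot x^j. \eqno(17)
$$
The operator $J_X$ of $M'$ multiplies $\partial_w$ by $-cS(X,X)$ and induces
the corresponding operator of $\Sigma$ on the quotient. Thus
$\rho^{\nabla'}=\rho^\Sigma-cS$, and (11) gives
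$$
\Ric^{g_c}=(1-c)S. \eqno(18)
$$
Taking $h=0$, $G=0$ and $c=1$, we arrive at the following statement.

\begin{pr}
For every torsion-free connection $\nabla$ the metric
$$
ds^2=2dq^adp_a-2p_c\Gamma^c_{ab}dq^adq^b+dw^2+2w^2\rho^\nabla_{ab}dq^adq^b
\eqno(19)
$$
is a Ricci-flat affine lift of signature $(n+1,n)$, defined on all of
$T^*M\times\mathbb R$. It is geodesically complete if $\nabla$ is.
\end{pr}

Only the last assertion remains to be checked. Over a given geodesic of
$\nabla$ the equation (17) for $w$ is linear, and the equations for $p$ are
then linear inhomogeneous. So their solutions exist as long as the geodesic
does.

For equation (1) we take the connection used in (4). The result is the
five-dimensional vacuum metric
$$
ds^2=g_4+dw^2+2w^2(R_{11}dx^2+2R_{12}dxdy+R_{22}dy^2), \eqno(20)
$$
$$
R_{11}=a_{4y}-a_{3x}+2(a_2a_4-a_3^2),\qquad
R_{12}=a_{3y}-a_{2x}+a_1a_4-a_2a_3,
$$
$$
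R_{22}=a_{2y}-a_{1x}+2(a_1a_3-a_2^2).
$$

\begin{rem}
{\rm Cancelling a null Ricci tensor by a term quadratic in a transverse
coordinate is a device familiar from plane waves. Metrics of the general shape
$dw^2+2dq^adp_a+B_{ab}(q,p,w)dq^adq^b$ occur in Bryant's study of parallel
spinors [14].}
\end{rem}

We shall also need the standard formula for $g=\Omega^{-2}\tilde g$:
$$
\Ric^g=\Ric^{\tilde g}+(m-2)\frac{\tilde Dd\Omega}{\Omega}
+\Bigl(\frac{\tilde\Delta\Omega}{\Omega}
-(m-1)\frac{|d\Omega|^2_{\tilde g}}{\Omega^2}\Bigr)\tilde g. \eqno(21)
$$
We say that (5) is {\it of Einstein type} if its class contains the Levi-Civita
connection of a metric $G$ whose Ricci tensor is a nonzero constant multiple
of $G$.

\begin{pr}
The number $m_0$ is the least of the following numbers:

{\rm(a)} $n+k$, for each basic pair of corank $k$ with $S=0$;

{\rm(b)} $n+k+1$, for each basic pair of corank $k$;

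{\rm(c)} $n+1$, if the system is of Einstein type.

\noindent The number $m_\Lambda$ equals $n$ for a system of Einstein type.
Otherwise it is the least of $2n$ and the numbers {\rm(b)}.
\end{pr}

\pf We first show that these dimensions occur. Ricci-flat lifts for (a) and (b)
are $g_G$ and $g_1$. In case (c) multiply $G$ by a constant so that
$\Ric^G=(n-1)G$. The cone $dw^2+w^2G=w^2(G+w^{-2}dw^2)$ is then Ricci-flat, and
it is a lift by Proposition 2.

For $\Lambda\ne0$ the value $n$ is given by $G$ itself, and the value $2n$ by
Remark 1. For (b) take $g=w^{-2}g_c$, which is a lift by Proposition 2. By (17)
the Hessian of $w$ for $g_c$ is $cwS$. It is trace-free, and $|dw|^2=1$. So
(18) and (21) give
$$
\Ric^g=\bigl(1+(m-3)c\bigr)S-(m-1)g.
$$
If $k=0$, then $S=0$. If $k\ge1$, then $m\ge4$ and we take $c=-1/(m-3)$.
(For $h=0$ this is the Poincar\'e metric associated with the ambient metric
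of [10].)

Now let $g$ be any lift with $\Ric^g=\Lambda g$, where the constant $\Lambda$
may be zero. We show that $m$ is at least one of the numbers listed.

Suppose that $H\equiv0$. Then $m\ge2n$, which is enough if $\Lambda\neq0$. Let
$\Lambda=0$. If $m>2n$, use (b) with $h=0$. If $m=2n$, Proposition 4 gives a
connection with $\rho^\nabla=0$, and we use (a) with $h=0$.

Suppose that $H\not\equiv0$. By Proposition 2, locally
$g=\Omega^{-2}\tilde g$, where $\tilde g$ is affine, with an admissible pair
$(\nabla,h)$ of corank $k<n$. The gradient of $\Omega$ is vertical, so $\Omega$
is a function on $M'$ and its Hessian is pulled back from $M'$. By (11) and
(21) the Einstein equations take the form
$$
\pi^*\rho^\nabla+\pi'^*T=\gamma\tilde g, \eqno(22)
$$
with a tensor $T$ on $M'$ and a function $\gamma$ on $N$.

Let $k\ge1$. Inserting in (22) a nonzero vector of
$\V\cap\V^\perp=(\ker h)^\sharp$, we get $\gamma=0$. So $\pi^*\rho^\nabla$ is
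pulled back from $M'$. Its contractions with the fields $\beta^\sharp$ of
$\tilde g$ vanish, and so do its Lie derivatives along them. These fields
project to the fields $h\beta$, which span $\E$. Hence the pair is basic, and
if $m>n+k$ we use (b).

If $m=n+k$, then $\V\subset\V^\perp$ and $M'=\Sigma$. The form
$\phi=d\ln\Omega$ then comes from $M$, and a change (6) removes it. So $g$
itself is affine, with the same $k$, and we may take $\Omega=1$. Then
$\Lambda=\gamma=0$ and $S=\Ric^g=0$. This is case (a).

Finally let $k=0$. Then $\nabla$ is the Levi-Civita connection of $G=h^{-1}$.
If $m=n$, then $g$ is a constant multiple of $G$, and we have (a) or a system
of Einstein type according as $\Lambda=0$ or not. If $m>n$, then $\tilde g$ is
locally the product of $G$ and a metric on $M'$. Restricting (22) to the two
factors shows that $\gamma$ is a function on $M$ and also a function on $M'$.
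So $\gamma$ is constant and $\rho^\nabla=\gamma G$. Either the pair is basic or
the system is of Einstein type, and in both cases $m\ge n+1$ is enough. \epf

\section{On the equations of type (1) and on generic systems}

We call (1) {\it linearisable} if a point transformation takes it to $y''=0$.
The rank of a solution of (3) is the rank of the form
$\psi_1dx^2+2\psi_2dxdy+\psi_3dy^2$.

\begin{pr}
For equation (1) we have $m_*=4-j$, where $j$ is the largest rank of a solution
of Liouville's system (3). If the equation is linearisable, then
$m_0=m_\Lambda=2$. If it is not, then:

{\rm(i)} $m_\Lambda=4$, and every four-dimensional lift with $\Lambda\ne0$ is
locally one of the Einstein metrics of Remark 1;

{\rm(ii)} $m_0=4$ if the class contains a connection with $\rho^\nabla=0$, and
$m_0=5$ otherwise;

{\rm(iii)} no Riemannian or Lorentzian Einstein space of any dimension,
Ricci-flat or not, is a lift.
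\end{pr}

\pf Pairs with $k=0$ correspond to solutions of rank two by Liouville's
theorem.

If $k=1$, then $h=\pm\partial_y\otimes\partial_y$ in suitable coordinates, and
$\partial_y$ is parallel. Only $\Gamma^1_{11}$ and $\Gamma^2_{11}$ can be
nonzero. By (P), $\Gamma^1_{11}$ depends on $x$ alone, and a change of $x$
removes it. So such a pair exists exactly when (1) can be brought to the form
$y''=f(x,y)$, and then $\rho^\nabla=-f_ydx^2$.

For $y''=f(x,y)$ the function $Q=1$ solves (3). Conversely, the $\psi_i$
transform like $G_{ab}/|\det G|^{2/3}$ for a metric $G$, see [3]. So a solution
of rank one can be brought to the form $Q=\pm1$, and then (3) gives
$f_{y'}=0$. Proposition 3 now yields $m_*=4-j$.

If a pair with $k=1$ is basic, then $f_{yy}=0$ and the equation is linear. If a
pair with $k=0$ is basic, or the system is of Einstein type, then the paths are
the geodesics of a surface of constant curvature. In all these cases the
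equation is linearisable. Conversely, the plane and the sphere are lifts of
$y''=0$.

For any other equation, the proof of Proposition 6 shows that every Einstein
lift has $H\equiv0$. It therefore contains the null plane $\V^\perp$, which
gives (iii). Parts (i) and (ii) follow from Propositions 4 and 6. \epf

In general the class of (5) is given in a chart by the trace-free part
$\Pi^c_{ab}$ of $\Gamma^c_{ab}$, which has $L=n(n-1)(n+2)/2$ independent
components.

\begin{pr}
For each $n\ge2$ there is a nonzero polynomial in the $\Pi^c_{ab}$ and finitely
many of their derivatives with the following property. On any domain where it
has no zeros, $m_*=m_\Lambda=2n$ and $m_0=2n+1$.
\end{pr}

\pf By Propositions 3 and 6 it is enough to exclude the classes which contain
an admissible pair with $k<n$ or a connection with $\rho^\nabla=0$.

For large $\ell$, a jet of order $\ell$, $\ell+1$ or $\ell+2$ of a function of
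$n$ variables has $\ell^n/n!+O(\ell^{n-1})$ coordinates. For fewer variables
the number is $O(\ell^{n-1})$. We show that in each excluded family the
$\ell$-jet of $\Pi$ depends rationally on such jets of fewer than $L$ functions
of $n$ variables and of finitely many functions of fewer variables. For large
$\ell$ these $\ell$-jets then lie in a proper algebraic subset, as required.

For $k=0$ the functions are the $n(n+1)/2<L$ components of a metric.

For $0<k<n$ the connection is determined, by Proposition 3, by the $n$ adapted
coordinates, the components of $G$, and the functions $\Gamma^i_{jl}$ of $k$
variables. For $n\ge3$ we have $n+n(n+1)/2<L$. For $n=2$ we use instead the two
coordinates and the function $f(x,y)$, and $3<L=4$.

For the connection obtained from $\Pi$ by the change (6), the equations
$\rho^\nabla=0$ read
$$
\partial_c\Pi^c_{ab}-\tfrac12(n-1)(\partial_a\Upsilon_b+\partial_b\Upsilon_a)
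+(\hbox{terms quadratic in }\Pi,\Upsilon)=0.
$$
They can be solved for all the $\partial_1\Upsilon_b$ and for the
$\partial_1\Pi^1_{ab}$ with $a,b\ge2$. So the jets are determined by the other
$L-n(n-1)/2$ components of $\Pi$ and by data on a hyperplane
$q^1={\rm const}$. \epf

\section{The Painlev\'e equations and the Lorenz system}

We begin with the equations
$$
y''=A(x,y)y'+B(x,y). \eqno(23)
$$
Take $\Gamma^1_{11}=A$, $\Gamma^2_{11}=-B$ and the other components zero. Then
$\rho^\nabla=-B_ydx^2-A_ydxdy$. The change by $\Upsilon=\xi dx+\eta dy$ makes
this tensor vanish exactly when
$$
\eta_y=\eta^2,\qquad \xi_y+\eta_x-2\xi\eta=-A_y,
$$
$$
B_y+B\eta+\xi_x-\xi(\xi+A)=0. \eqno(24)
$$
On a suitable open set the first two equations leave two possibilities:
$$
{\rm I.}\quad \eta=0,\qquad (\xi+A)_y=0;
$$
$$
{\rm II.}\quad \eta=-\frac1{y-s(x)},\qquad
\bigl((y-s)^2(\xi+A)\bigr)_y=s'+2(y-s)A.
$$

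For the Painlev\'e equations $y''=6y^2+x$ and $y''=2y^3+xy+\alpha$ we have
$A=0$. In case I, (24) would give $B_{yy}=0$. In case II it is an identity
between rational functions of $y$. As $y\to\infty$ we have $\xi,\xi_x\to0$,
while $B_y+B\eta$ is unbounded. So (24) has no solution. Neither equation is
metrisable [15, Theorem 1.3], and both have the form $y''=f(x,y)$.
Proposition 7 gives for both
$$
m_*=3,\qquad m_\Lambda=4,\qquad m_0=5.
$$
For the first of them the vacuum metric (20) of least dimension is
$$
ds^2=\bigl(2\tau(6y^2+x)-24yw^2\bigr)dx^2+2dxdz+2dyd\tau+dw^2.
$$

In the Lorenz system (2) we put
$$
P=\sigma(Y-X),\quad \zeta=\sigma(r-1-Z),\quad a=\sigma+1,\quad
e=b\sigma(r-1),\quad E=e-\sigma X^2.
$$
It becomes
$$
\dot X=P,\qquad \dot P=X\zeta-aP,\qquad \dot\zeta=E-XP-b\zeta. \eqno(25)
$$
In the region $XP\ne0$, the variables $x=X$ and $y=P^2$ satisfy (23) with
$$
A=\frac1X-\frac{a+b}{P},\qquad B=\frac{2XE}{P}-2(X^2+ab)+\frac{2aP}{X}.
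\eqno(26)
$$

\begin{pr}
Let $\sigma,b>0$ and let $r$ be arbitrary. For the equation (23), (26) of the
Lorenz system, $m_0=5$, $m_\Lambda=4$, and
$$
m_*=\begin{cases}
2&\text{if }(\sigma,b)=(1,1)\text{ or }(1,4),\\
3&\text{if }(\sigma,b)=(1/3,2/3),\\
4&\text{otherwise.}
\end{cases}
$$
In particular, for $\sigma=10$ and $b=8/3$ both (4) and (20) have the least
possible dimension.
\end{pr}

\pf In both cases I and II, (24) is an identity between rational functions of
$P$, and $B_y=-XE/P^3+\dots$ has a pole of order three at $P=0$. In case I, and
in case II with $s\ne0$, the functions $\eta$ and $\xi+A$ are regular at $P=0$.
The other terms of (24) then have at most simple poles, which is impossible.

In case II with $s\equiv0$ we have $\xi=\xi_0(X)P^{-4}-(a+b)/(3P)$. The term
$P^{-8}$ in (24) gives $\xi_0=0$. Then $B_y+B\eta=-3XE/P^3+\dots$, while the
other terms have at most double poles. So (24) has no solution. In particular
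the equation is not linearisable, and $m_0=5$, $m_\Lambda=4$.

Condition (3) says that the derivative of $Q$ along the field
$\partial_x+y'\partial_y+f\partial_{y'}$ is $\frac23Q$ times the divergence of
this field. It is preserved when the field or the volume form is multiplied by
a function, provided $Q$ is multiplied by the power $2/3$ of the modulus of
that function. In passing to (25) these factors depend only on $X$ and $P$, and
$y'$ is affine in $\zeta$. So the solutions of (3) correspond, with the same
rank, to the functions
$$
F=F_0(X,P)+F_1(X,P)\zeta+F_2(X,P)\zeta^2,\qquad
\dot F=-\kappa F,\qquad \kappa=\tfrac23(a+b).
$$
Comparing powers of $\zeta$, we get $F_2=c(X)$ and
$$
Pc'+XF_{1P}+(\kappa-2b)c=0,
$$
$$
PF_{1X}-aPF_{1P}+XF_{0P}+2(E-XP)c+(\kappa-b)F_1=0,
$$
$$
PF_{0X}-aPF_{0P}+(E-XP)F_1+\kappa F_0=0. \eqno(27)
$$
By the first two equations $F_1=\sum_{i=0}^2q_i(X)P^i$ and
$F_0=\sum_{i=0}^4t_i(X)P^i$, where
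$$
2Xq_2=-c',\qquad Xq_1=(2b-\kappa)c,\qquad 4Xt_4=-q_2',
$$
$$
3Xt_3=-q_1'-(\kappa-b-2a)q_2,\qquad 2Xt_2=2Xc-q_0'-(\kappa-b-a)q_1,
$$
$$
Xt_1=-2Ec-(\kappa-b)q_0.
$$

The term $P^5$ of (27) gives $t_4'=0$. Hence $c=c_0+c_1X^2+c_2X^4$, $t_4=c_2$
and
$$
9t_3=2(2b-a)c_0X^{-3}-(2a+5b)c_1X^{-1}-2(a+7b)c_2X.
$$
The term $P^4$ gives $t_3'+(\kappa-4a)t_4=0$, that is,
$$
(2b-a)c_0=(2a+5b)c_1=(4a+b)c_2=0.
$$
So $c$ is constant, $(2b-a)c=0$, and $q_1=q_2=t_3=t_4=0$. The remaining terms
of (27) are
$$
t_2'=0,\quad t_1'=(2a-\kappa)t_2,\quad t_0'+(\kappa-a)t_1=Xq_0,\quad
\kappa t_0=-Eq_0. \eqno(28)
$$
They imply $q_0=k_0+k_1X^2$ and
$$
2ec+(\kappa-b)k_0=0,\qquad 2\sigma c-(\kappa-b)k_1=(2a-\kappa)(c-k_1),
$$
$$
(\kappa-4\sigma)k_1=0.
$$

If $c\ne0$, then $a=2b=\kappa$ and $bk_1=2(b-\sigma)c$. Either $k_1=0$ and
$(\sigma,b)=(1,1)$, or $\kappa=4\sigma$ and $(\sigma,b)=(1/3,2/3)$.

If $c=0$ and $k_1\ne0$, then $b=2a=\kappa=4\sigma$, so $(\sigma,b)=(1,4)$.

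If $c=k_1=0$ and $F\ne0$, then $k_0\neq0$. Hence $\kappa=b=2a$ and $t_1=0$.
But now (28) gives $\kappa=2\sigma$, a contradiction.

In the three remaining cases, differentiation along (2) confirms the solutions
$$
\begin{array}{ll}
(1,1):& F=Y^2+Z^2-rX^2,\\[1mm]
(1,4):& F=(X^2+4-4r)Z+Y^2-2XY+rX^2-\frac14X^4,\\[1mm]
(1/3,2/3):& F=(X^2-\frac23Z)^2.
\end{array}
$$
The first two have nonzero discriminant in $Z$, so their rank is two. The third
has rank one. It is unique up to a factor, since for these parameters no
nonzero solution has $c=0$. Proposition 7 completes the proof. \epf

\begin{rem}
{\rm The three functions above are known Darboux polynomials of the Lorenz
system, see [16]. Liouville's theory was applied to this system in [1] and by
Labrunie and Conte [17]. The function $|F|^{-3/2}$ is a Jacobi multiplier; for
the relation of such multipliers to metrisability see [18].}
\end{rem}

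\end{document}
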